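\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pg}{\mathfrak{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

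\begin{document}

\title[Deformations of the Khovanov--Rozansky 2-categories]{Deformation theory of the Khovanov--Rozansky monoidal 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, to all orders, the deformations of the monoidal 2-category of type $A$ Soergel bimodules and of its $\gl_N$ quotients, which categorify the tensor powers of the vector representation and underlie Khovanov--Rozansky homology. Every deformation is determined by a flat deformation of the scheme $x^N=0$, an involutive set-theoretic solution of the Yang--Baxter equation on that scheme, and a 4-cocycle. All such data occur, and we determine when two of them give equivalent 2-categories. For $2\leq N<\infty$ there is exactly one homogeneous deformation parameter, as in Drinfeld's uniqueness theorem for quantum groups. For the 2-category underlying Khovanov homology the versal deformation space is a union of three lines, one of which is Lee's deformation. In particular, higher order obstructions to deforming a monoidal 2-category can be nonzero.
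\end{abstract}

\maketitle

\section{Introduction}

The representations of a simple Lie algebra form a monoidal category with essentially one deformation, and this deformation is the quantum group \cite{Dr1}. Crane and Frenkel \cite{CF} proposed that quantum groups should be categorified, so that their representations would form monoidal 2-categories. Elgueta \cite{El} asked whether these 2-categories can be deformed in their turn, and suggested the name \emph{2-quantum groups} for the objects that would result. He constructed a cohomology classifying the first order deformations of a semigroupal 2-category, that is, a monoidal 2-category without unit. He left open the higher order obstructions, the deformations that change the underlying 2-category, and the computation of examples, above all those coming from quantum groups. In this paper we solve these three problems for the categorified polynomial representations of quantum $\gl_N$.

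Two later developments show where to look. On the one hand, complex fusion 2-categories have been classified, and they have no deformations \cite{DH}. On the other hand, the categorifications of quantum groups that have been constructed are not semisimple. In type $A$ the basic one is the monoidal 2-category $\Pg_\infty$ of Soergel bimodules (see \cite{EK,LM}). Its objects are the tensor powers of the vector representation, and its categories of 1-morphisms categorify the Hecke algebras. For each $N\geq1$ it has a quotient $\Pg_N$, in which a single strand carries the algebra
$$
A=\CC[x]/(x^N)
$$
in place of $\CC[x]$. This is the 2-category of braid-like $\gl_N$ webs and foams, where the Khovanov--Rozansky complex of a braid lives \cite{KR1,MV}. The case $N=2$ underlies Khovanov homology.

One kind of deformation of $\Pg_N$ is well known: $x^N$ may be replaced by a monic polynomial of degree $N$. It was found by Lee for $N=2$ and has been studied by many authors \cite{Lee,BN,Go,Kr,RW}. To our knowledge the deformations of the 2-category itself have not been classified for any $N\geq2$.

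Our main result is Theorem~\ref{main}. It says that \emph{the deformations of $\Pg_N$ over any Artin ring correspond exactly to the triples $(\cO,r,\pi)$, where $\cO$ is a flat commutative deformation of $A$, $r$ is an algebra automorphism of $\cO\otimes\cO$ which deforms the flip and satisfies
$$
r^2=1,\qquad r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23},
$$
and $\pi$ is a class in an explicit fourth cohomology group.} Here all compositions of 2-morphisms and all structural 2-isomorphisms are allowed to vary. An automorphism $r$ as above is a set-theoretic solution of the Yang--Baxter equation, in the sense of Drinfeld \cite{Dr2} and Etingof, Schedler and Soloviev \cite{ESS}, on the scheme $\operatorname{Spec}\cO$. The parallel with the classical situation is shown in the following table.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}\hline
& monoidal category & monoidal 2-category\\ \hline
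one strand carries & the vector space $\CC^N$ & the scheme $x^N=0$\\ \hline
deformed through & a linear $R$-matrix & a set-theoretic $R$-matrix\\ \hline
cocycle twists in degree & 3 & 4\\ \hline
\end{tabular}
\end{center}
\medskip

Several consequences follow for finite $N$. The first order deformations form a space of dimension $N^2-1+\binom N4$, and the deformations of Lee type account for $N-1$ of these dimensions. If $N\geq2$ and the grading is to be preserved, there is exactly one parameter, and it is unobstructed. For $N=2$ we compute the whole versal deformation ring, which is
$$
\CC[[e,t,b]]/(et,\,eb,\,tb).
$$
The $e$-axis is Lee's deformation, the $t$-axis is the homogeneous one, and the $b$-axis is a third family. Every first order deformation off these axes is obstructed at order two.

The proof rests on the computation of the derived trace of the Soergel category by Gorsky, Hogancamp and Wedrich \cite{GHW}. From their theorem we deduce that the deformation cohomology of a full monoidal functor out of the Soergel category vanishes in odd degrees. Hence Soergel bimodules act in every deformation of $\Pg_N$, which is therefore a quotient of them. Such a quotient remembers only its algebra of dots and an action of the symmetric group on that algebra. The compatibility of these actions with the tensor product is the Yang--Baxter equation.

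Some of the ingredients have a history. The interpretation of Davydov--Yetter cohomology by means of the Drinfeld center is due to Gainutdinov, Haferkamp and Schweigert \cite{GHS}, and we use a derived form of it. Complexes governing all the structure of a monoidal category are studied in \cite{PS}. The derived center of the Soergel category is described geometrically by Ho and Li \cite{HL}. That changes of coordinates act on Soergel bimodules and on foams is known from \cite{KR2,QRSW}, and twisting by the grading automorphism is the idea behind quantum annular homology \cite{BPW}.

The paper is organized as follows. Section 2 fixes the definitions. Section 3 computes the cohomology and defines $\Pg_N$. Section 4 classifies the deformations of each category of 1-morphisms. Section 5 constructs a 2-category from a solution of the Yang--Baxter equation, and Section 6 proves that these 2-categories and their cocycle twists exhaust all deformations. Section 7 describes the resulting moduli spaces, and Section 8 discusses what remains open.

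\section{Basic concepts}

\subsection{}
We work over $\CC$. The letter $\Lambda$ denotes a local Artin $\CC$-algebra with maximal ideal $\mm$ and residue field $\CC$. Tensor products of $\Lambda$-modules are taken over $\Lambda$. We fix $N\in\{1,2,\dots,\infty\}$ and put $A=\CC[x]/(x^N)$, with the convention $x^\infty=0$.

Let $R=\CC[x_1,\dots,x_n]$, let $\hh$ be the span of the $\partial/\partial x_i$, and let $J_N=(x_1^N,\dots,x_n^N)$, so that $R/J_N=A^{\otimes n}$. We write $R_\Lambda=R\otimes\Lambda$. The letter $W$ denotes a Young subgroup $S_{a_1}\times\dots\times S_{a_k}$ of $S_n$. We often use without comment that taking $W$-invariants is exact.

\subsection{}
For a simple reflection $s=(i,i+1)$ put $\alpha_s=x_i-x_{i+1}$, $\partial_sf=(f-sf)/\alpha_s$ and $B_s=R\otimes_{R^s}R$. The \emph{Soergel category} $\A_W$ has as objects the words in the simple reflections of $W$. A word $s_1\cdots s_m$ stands for the bimodule $B_{s_1}\otimes_R\dots\otimes_RB_{s_m}$, and the morphisms are all bimodule maps. It is a strict pivotal category under concatenation, and its unit $\one$ has $\End(\one)=R$. We write $\A_n$ for $\A_{S_n}$. Adjoining direct sums and summands would not affect anything below.

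By \cite{Li,EK}, the morphisms are generated under composition and tensor product by the following maps:
\begin{enumerate}
\item[(G1)] the elements of $R=\End(\one)$;
\item[(G2)] the maps $B_s\to\one$, $f\otimes g\mapsto fg$, and $B_s\to B_sB_s$, $f\otimes g\mapsto f\otimes1\otimes g$;
\item[(G3)] the maps $\one\to B_s$, $1\mapsto\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$, and $B_sB_s\to B_s$, $f\otimes g\otimes h\mapsto f\partial_s(g)\otimes h$;
\item[(G4)] for distant $s,t$, the isomorphism $B_sB_t\cong R\otimes_{R^{s,t}}R\cong B_tB_s$;
\item[(G5)] for adjacent $s,t$, a map $v:B_sB_tB_s\to B_tB_sB_t$.
\end{enumerate}
The last map is characterized as follows. Let $\iota_s:R\otimes_{R^{s,t}}R\to B_sB_tB_s$ send $f\otimes g$ to $f\otimes1\otimes1\otimes g$. It is a split injection, and there is a complementary idempotent $\kappa$ which is a composite of maps of types (G2) and (G3), up to sign. Then $v\iota_s=\iota_t$ and $v\kappa=0$.

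The external tensor product of bimodules is a monoidal equivalence $\A_{W_1}\otimes\A_{W_2}\to\A_{W_1\times W_2}$, whose monoidal constraint is built from (G4). We identify these two categories. If $W\subset W'$, then $\A_W$ is a full monoidal subcategory of $\A_{W'}$.

Let $\Gamma_W$ be the group of $W$-equivariant $\Lambda$-algebra automorphisms of $R_\Lambda$ that are the identity modulo $\mm$. It is the exponential of the nilpotent Lie algebra $\Der(R)^W\otimes\mm$, so its elements lift along surjections of Artin rings. An element $\varphi\in\Gamma_W$ preserves each ring $R_\Lambda^s$, and so $\varphi\otimes\dots\otimes\varphi$ acts on each of our bimodules. Conjugation by these maps is a strict monoidal automorphism $\varphi_*$ of $\A_W\otimes\Lambda$. It fixes the objects and acts on $\End(\one)$ as $\varphi$. Moreover $(\varphi\psi)_*=\varphi_*\psi_*$.

\subsection{}
A \emph{deformation} over $\Lambda$ of a linear monoidal category $\bar\B$ is a $\Lambda$-linear monoidal category $\B$ with the same objects and the same tensor product of objects, whose modules of morphisms are flat, together with an identification $\B/\mm=\bar\B$. The composition, the tensor product of morphisms and the constraints may all vary. As in \cite{CY,El}, constraints are omitted from formulas.

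A \emph{lift} of a monoidal functor is a linear monoidal functor which agrees with it on objects and reduces to it modulo $\mm$. An \emph{isomorphism of lifts} is a monoidal natural isomorphism which reduces to the identity. The algebra $\End_\B(\one)$ is commutative, and each $z\in1+\mm\End_\B(\one)$ defines an \emph{inner} automorphism $\ad(z)=z\otimes\id\otimes z^{-1}$ of any lift with target $\B$.

\subsection{}\label{defdef}
Our 2-categories have the positive integers as objects, with addition as tensor product, and all their 1-morphisms are endomorphisms. A Gray semigroup \cite{El} of this form is given by strict monoidal categories $\bar\B_n$ and strictly associative cubical monoidal functors $\bar\mu_{a,b}:\bar\B_a\otimes\bar\B_b\to\bar\B_{a+b}$.

\begin{defn}
A \emph{deformation} of such a Gray semigroup over $\Lambda$ is a semigroupal bicategory given by the following data:
\begin{enumerate}
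\item deformations $\B_n$ of the categories $\bar\B_n$;
\item $\Lambda$-linear lifts $\mu_{a,b}:\B_a\otimes\B_b\to\B_{a+b}$ of the $\bar\mu_{a,b}$;
\item an associator, consisting of isomorphisms of lifts $\widehat a:\mu(\mu\otimes1)\Rightarrow\mu(1\otimes\mu)$;
\item a pentagonator, consisting of elements $\pi_{a,b,c,d}\in1+\mm\End_{\B_{a+b+c+d}}(\one)$ such that the two sides of the pentagon for $\widehat a$ differ by $\ad(\pi)$, and satisfying the $K_5$ coherence relation.
\end{enumerate}
An \emph{equivalence} of deformations is a semigroupal pseudofunctor $(G,\psi,\omega)$ which is the identity modulo $\mm$. Thus the $G_n$ are lifts of the identity functors, the $\psi_{a,b}:\mu'(G_a\otimes G_b)\Rightarrow G_{a+b}\mu$ are isomorphisms of lifts, and the $\omega_{a,b,c}\in1+\mm\End(\one)$ are modifications, subject to the coherence relation in \cite[\S4]{El}.
\end{defn}

The deformations considered in \cite{El} are those with $\B_n=\bar\B_n\otimes\Lambda$. We will use transport of structure in the usual way. In a deformation we may replace $\B_n$ by an equivalent deformation, we may replace $\mu_{a,b}$ by an isomorphic lift, and we may compose $\widehat a$ with an inner automorphism. In each case the later data can be adjusted so that the result is an equivalent deformation. In the same way, in an equivalence we may replace $G_n$ by an isomorphic lift, or compose $\psi$ with an inner automorphism, and adjust the later data.

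\section{Cohomology of the Soergel category}

\subsection{}
In this section $\A=\A_W$. Let $F:\A\to\B$ be a linear monoidal functor. Denote by $C^{k,l}(F)$ the space of Hochschild $l$-cochains of the category $\A^{\otimes k}$ with coefficients in the bimodule
$$
\B\bigl(F(X_1\cdots X_k),F(Y_1\cdots Y_k)\bigr),\qquad k,l\geq0.
$$
The Hochschild differential raises $l$. The Davydov--Yetter differential raises $k$. Its two outer terms tensor a cochain with the image of the composite of the first, or of the last, entries, and its inner terms multiply two adjacent entries. We use cochains that are normalized in both directions, and we write $D^\bullet(F)$ for the cohomology of the total complex. The Hochschild 0-cocycles form the complex attached to $F$ in \cite[\S6]{El}, augmented by $C^{0,0}(F)=\End_\B(\one)$.

\subsection{}
Let $\widehat\A$ be the derived $\infty$-category of right $\A$-modules. It is monoidal under Day convolution and contains $\A$. Let $\Z$ be its Drinfeld center, that is, the category of colimit preserving $\widehat\A$-bimodule endofunctors of $\widehat\A$, and let $U:\Z\to\widehat\A$ be the forgetful functor. We recall two standard consequences of the fact that $\A$ is pivotal (see \cite{BV} for the abelian case and \cite{BZN,HL} for the derived one).

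First, for $X,B\in\A$ and $K\in\widehat\A$ we have
\begin{equation}\label{bend}
(X\otimes K)(B)=K(X^\vee B),\qquad (K\otimes X)(B)=K(BX^\vee).
\end{equation}
So tensoring with $X$ is exact for the pointwise t-structure, and $\Z$ has a t-structure for which $U$ is t-exact. Its heart $\Z^\heartsuit$ is the category of ordinary $\A$-modules $K$ with a half-braiding $X\otimes K\cong K\otimes X$, $X\in\A$.

Second, $U$ has a left adjoint $L$. The objects $LX$, $X\in\A$, are compact generators of $\Z$, and $\Hom(LX,LY)$ is the Hochschild chain complex of $\A$ with coefficients in $\A(-\otimes X,Y\otimes-)$. The category spanned by the $LX$ is the \emph{derived horizontal trace} of $\A$. We use the following description of it.

\begin{thm}[Gorsky--Hogancamp--Wedrich \cite{GHW}]\label{ghw}
The derived horizontal trace of $\A_n$ is generated by $L\one$ under shifts, cones and direct summands. The homology of the dg algebra $\End(L\one)$ is
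$$
HH_\bullet(\A_n)\cong HH_\bullet(R)\rtimes S_n=\bigl(R\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_n)\bigr)\rtimes S_n .
$$
Here $\theta_i$ has homological degree one, $S_n$ permutes the $x_i$ and the $\theta_i$, and the subalgebra $HH_\bullet(R)$ comes from the unit object.
\end{thm}

By taking tensor products we get the same statement for every $\A_W$. Put $E=\End(L\one)$. Then $K\mapsto\Hom_\Z(L\one,K)=K(\one)$ is an equivalence from $\Z$ to the derived category of $E$-modules. It is t-exact, and $E$ is connective with $H_0(E)=R\rtimes W$. Therefore it restricts to an equivalence of abelian categories
\begin{equation}\label{heart}
\Z^\heartsuit\simeq (R\rtimes W)\text{-Mod},\qquad K\mapsto K(\one).
\end{equation}
The unit of $\Z$ goes to $R$, on which $R$ acts by multiplication. An element $w\in W$ then acts as $f\mapsto\chi(w)\,w(f)$, where $\chi(w)$ is a unit of $R$, so that $\chi$ is a character. We twist \eqref{heart} by $\chi$, so that the action is the usual one.

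\subsection{}
A \emph{tensor ideal} is a family of submodules of the modules of morphisms which is stable under composition and tensor product with arbitrary morphisms.

\begin{prop}\label{ideals}
For each $W$-stable ideal $J\subset R_\Lambda$ there is a unique tensor ideal $I_J$ of $\A\otimes\Lambda$ with $I_J(\one,\one)=J$, and every tensor ideal is of this form. If $R_\Lambda/J$ is flat over $\Lambda$, then so are all the modules of morphisms in $(\A\otimes\Lambda)/I_J$.
\end{prop}

\begin{proof}
Let $K$ be a $\Lambda$-stable submodule of $\A(-,\one)\otimes\Lambda$. By \eqref{bend}, both $K(X^\vee B)$ and $K(BX^\vee)$ can be viewed as submodules of $\A(B,X)\otimes\Lambda$. They coincide for all $B,X$ exactly when $K$ is stable under the half-braiding of $\one$. In this case they form a tensor ideal: the first description shows stability under tensoring on the left, and the second on the right. Conversely, a tensor ideal is preserved by the duality isomorphisms, so it arises in this way from a unique $K$. Thus tensor ideals are the $\Lambda$-stable subobjects of $\one\otimes\Lambda$ in $\Z^\heartsuit$. By \eqref{heart} these correspond to the $W$-stable ideals of $R_\Lambda$.

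Let $Q\in\Z^\heartsuit$ be the quotient of $\one\otimes\Lambda$ by the subobject corresponding to $J$, and suppose that $Q(\one)=R_\Lambda/J$ is flat. If $M^\bullet$ is an exact sequence of $\Lambda$-modules, then the sequence $Q\otimes_\Lambda M^\bullet$ in $\Z^\heartsuit$ is exact when evaluated at $\one$. By \eqref{heart} it is exact, and so it is exact when evaluated at any $B$. Hence all the $Q(B)$ are flat. By duality these are the modules of morphisms of the quotient category.
\end{proof}

\begin{defn}
We put $\A_W^N=\A_W/I_{J_N}$ and $\A^N_n=\A^N_{S_n}$. The Gray semigroup $\Pg_N$ has the $\A_n^N$ as its categories of 1-morphisms, and its tensor product is induced by $\A_a\otimes\A_b\to\A_{a+b}$.
\end{defn}

The uniqueness in Proposition~\ref{ideals} shows that $\A_a^N\otimes\A_b^N=\A^N_{S_a\times S_b}$ is a full subcategory of $\A_{a+b}^N$, so this makes sense. It also shows that $\A_n^N$ is the image of \emph{any} full monoidal functor out of $\A_n$ which induces $R\to A^{\otimes n}$ on $\End(\one)$. This is how $\Pg_N$ is identified with the 2-category of braid-like Khovanov--Rozansky factorizations or foams (see \cite{Ra,MV}). Our proofs use only the definition just given.

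\subsection{}
We can now compute the cohomology that we need.

\begin{thm}\label{coh}
Let $F:\A\to\B$ be a full monoidal functor with kernel $I_J$, and let $M=R/J$. Then
$$
D^{2j}(F)\cong(M\otimes\Sym^j\hh)^W,\qquad D^{2j+1}(F)=0 .
$$
In degree zero this identifies $D^0(F)$ with $M^W\subset\End_\B(\one)$. In degree two, the restriction of cocycles to the unit object is an isomorphism from $D^2(F)$ onto the space $\Der(R,M)^W$ of invariant derivations.
\end{thm}

\begin{proof}
Let $K=\one/I_J\in\Z^\heartsuit$. Then $K(\one)=M$ and $\B(FX,FY)=(Y\otimes K)(X)$. The bar resolution of the bimodule category $\widehat\A$ presents $\Z$ as the totalization of the categories of colimit preserving functors $\widehat\A^{\otimes k}\to\widehat\A$. In the $k$th of these, the objects $\one$ and $K$ become the functors $Y_1\cdots Y_k$ and $Y_1\cdots Y_k\otimes K$. The complex of maps between these two functors is the Hochschild complex $C^{k,\bullet}(F)$, and the cosimplicial operators give the Davydov--Yetter differential. Therefore
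$$
D^\bullet(F)=\Ext^\bullet_\Z(\one,K)=\Ext_E^\bullet(R,M).
$$

The Eilenberg--Moore spectral sequence for the last group starts with
$$
\Ext_{H_\bullet(E)}(R,M)=\Ext_{R\otimes\bigwedge(\theta)}(R,M)^W=(M\otimes\Sym\hh)^W .
$$
Here the $\theta_i$ act as zero on $R$ and $M$ for degree reasons, and we have used the Koszul resolution of $R$. The generators $\hh$ lie in $\Ext^1$ and are dual to elements of homological degree one, so they have total degree two. The spectral sequence is thus concentrated in even degrees, and it degenerates. In degree zero we get $\Hom_{R\rtimes W}(R,M)=M^W$.

The same computation applies to the subcategory of $\A$ with the single object $\one$, which is the Soergel category of the trivial group. Restriction of cochains to this subcategory corresponds to restriction of modules along the map from the Hochschild complex of $R$ to $E$. So it is the inclusion of the $W$-invariants in $M\otimes\Sym\hh$. Finally, a normalized 2-cocycle on this subcategory has only a component of bidegree $(1,1)$, which is a derivation $R\to M$, and there are no coboundaries. This identification is natural for automorphisms of $R$, and so it respects the action of $W$.
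\end{proof}

\section{Deformations of the categories of 1-morphisms}

\subsection{}
Let $\bar F:\A_W\to\bar\B$ be a monoidal functor and $\B$ a deformation of $\bar\B$ over $\Lambda$. We study the lifts $\A_W\to\B$ of $\bar F$ by induction on the length of $\Lambda$. For this purpose $\epsilon$ denotes a nonzero element of $\mm$ with $\epsilon\mm=0$. By flatness, $\epsilon\B$ is identified with $\bar\B$.

\begin{lem}\label{obs}
\begin{enumerate}
\item If $D^3(\bar F)=0$, every lift over $\Lambda/\epsilon$ extends to a lift over $\Lambda$.
\item Two lifts which agree modulo $\epsilon$ differ by $\epsilon$ times a 2-cocycle, and they are isomorphic if it is a coboundary.
\item An automorphism of a lift which is the identity modulo $\epsilon$ is $1+\epsilon\eta$ for a 1-cocycle $\eta$, and it is inner if $\eta$ is a coboundary.
\end{enumerate}
\end{lem}

\begin{proof}
This is the usual obstruction calculus (compare \cite{CY,PS}). Given a lift over $\Lambda/\epsilon$, choose linear lifts $F$ of its action on morphisms and lifts $\xi:FX\otimes FY\to F(XY)$ of its monoidal constraint, respecting identities and the unit. Consider the three defects
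$$
F(g)F(f)-F(gf),\qquad\xi(Ff\otimes Fg)-F(f\otimes g)\xi,\qquad\xi(\xi\otimes1)-\xi(1\otimes\xi).
$$
They are $\epsilon$ times cochains of bidegrees $(1,2)$, $(2,1)$ and $(3,0)$. With the appropriate signs they form a 3-cocycle. Indeed, the components of its differential in bidegrees $(1,3)$, $(2,2)$, $(3,1)$, $(4,0)$ vanish respectively by the associativity of composition, the interchange law, the naturality of the associator and the pentagon axiom in $\B$.

The possible choices of $(F,\xi)$ differ by $\epsilon$ times 2-cochains, and such a change adds the coboundary to the defect. This proves (1) and the first part of (2). Conjugating $(F,\xi)$ by $1+\epsilon\eta$, where $\eta$ has bidegree $(1,0)$, changes it by $\epsilon$ times the coboundary of $\eta$. This proves the rest of (2) and the first part of (3). Finally $\ad(1+\epsilon z)=1+\epsilon(z\otimes\id-\id\otimes z)$.
\end{proof}

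\begin{prop}\label{lifts}
Suppose that $\bar F$ is full, with kernel $I_{J_N}$.
\begin{enumerate}
\item $\bar F$ has a lift to $\B$.
\item If $F_1,F_2$ are lifts, extended $\Lambda$-linearly, then $F_2\cong F_1\varphi_*$ for some $\varphi\in\Gamma_W$.
\item Every automorphism of a lift is inner.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (3) follow by induction from Lemma~\ref{obs}, because $D^3(\bar F)$ and $D^1(\bar F)$ vanish by Theorem~\ref{coh}.

For (2), by induction there are an element of $\Gamma_W$ and an isomorphism modulo $\epsilon$. Lift the former to $\Lambda$ and absorb it in $F_1$. Lift the components of the latter arbitrarily, taking the identity on the unit object, and conjugate $F_2$ by them. Now $F_1$ and $F_2$ agree modulo $\epsilon$, and they differ by $\epsilon$ times a 2-cocycle. By Theorem~\ref{coh} its restriction to the unit object is an invariant derivation $R\to R/J_N$. Lift this to an invariant derivation $u$ of $R$. After replacing $F_1$ by $F_1(1+\epsilon u)_*$, the cocycle restricts to zero. It is then a coboundary by Theorem~\ref{coh}, and the two lifts are isomorphic.
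\end{proof}

\subsection{}
A \emph{$W$-deformation} of $A^{\otimes n}$ is a flat commutative $\Lambda$-algebra $T$ with an action of $W$ and an equivariant identification $T/\mm=A^{\otimes n}$. Isomorphisms of $W$-deformations are equivariant and reduce to the identity. A \emph{presentation} of $T$ is an equivariant homomorphism $p:R_\Lambda\to T$ which lifts $R\to A^{\otimes n}$. Presentations exist, since the span of the $x_i$ can be lifted equivariantly, and they are surjective because $\mm$ is nilpotent. We put
$$
\cS_W(T,p)=(\A_W\otimes\Lambda)/I_{\ker p}.
$$
By Proposition~\ref{ideals} its modules of morphisms are flat, and its reduction modulo $\mm$ is $\A_W^N$. So it is a deformation of $\A_W^N$, with $\End(\one)=T$. The following lemma shows that it depends on $T$ alone, and does so strictly. This is what will allow us to construct a tensor product without meeting any coherence obstruction.

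\begin{lem}\label{strict}
If $\varphi\in\Gamma_W$ and $p\varphi=p$, then $\varphi_*$ induces the identity functor of $\cS_W(T,p)$.
\end{lem}

\begin{proof}
Put $J=\ker p$ and $I=I_J$. Since $\varphi_*$ is strict monoidal, it is enough to show that it fixes each generator modulo $I$. For (G1) this is the hypothesis. The generators (G2) and (G4) are fixed exactly.

The element $\varphi(\alpha_s)$ is anti-invariant under $s$, so $\varphi(\alpha_s)=c\,\alpha_s$ for a unit $c\in R_\Lambda^s$. We have $\varphi\partial_s\varphi^{-1}=c^{-1}\partial_s$, and $\varphi_*$ multiplies the two generators (G3) by $c$ and $c^{-1}$. Now $j=\varphi(\alpha_s)-\alpha_s$ belongs to $J$, and $\partial_s(j)=2(c-1)$. The composite
$$
B_s\To B_sB_s\xrightarrow{\ \id\otimes j\otimes\id\ }B_sB_s\To B_s
$$
is multiplication by $\partial_s(j)$, and it belongs to $I$. Hence $c$ acts as $1$ on $B_s$ modulo $I$, and the generators (G3) are fixed modulo $I$.

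It follows that $\varphi_*(\kappa)\equiv\kappa$ modulo $I$. The maps $\iota_s$ and $\iota_t$ commute with the action of $\varphi$, so $\varphi_*(v)\iota_s=\iota_t$. As $1-\kappa$ factors through $\iota_s$, we obtain $(\varphi_*(v)-v)(1-\kappa)=0$. On the other hand $v\kappa=0$ and $\varphi_*(v)\varphi_*(\kappa)=0$, so
$$
(\varphi_*(v)-v)\kappa=\varphi_*(v)\bigl(\kappa-\varphi_*(\kappa)\bigr)\in I .
$$
Therefore $\varphi_*(v)\equiv v$.
\end{proof}

Let $g:T\to T'$ be an isomorphism of $W$-deformations with presentations $p,p'$. The difference $gp-p'$ takes values in $\mm T'=p'(\mm R_\Lambda)$. Lifting it equivariantly on the span of the $x_i$, we find $\varphi\in\Gamma_W$ with $gp=p'\varphi$. By Proposition~\ref{ideals}, $\varphi_*$ induces an isomorphism
$$
\cS(g):\cS_W(T,p)\To\cS_W(T',p').
$$
By Lemma~\ref{strict} it does not depend on $\varphi$, and hence $\cS(g'g)=\cS(g')\cS(g)$. So we may write $\cS_W(T)$ for $\cS_W(T,p)$.

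The uniqueness in Proposition~\ref{ideals} also gives
$$
\cS_{W_1}(T_1)\otimes\cS_{W_2}(T_2)=\cS_{W_1\times W_2}(T_1\otimes T_2),
$$
and shows that $\cS_W(T')$ is a full subcategory of $\cS_{W'}(T')$ when $W\subset W'$ and $T'$ is a $W'$-deformation. We use the notation $\cS(g)$ also for its composite with this inclusion.

\begin{thm}\label{homcat}
\begin{enumerate}
\item Every deformation of $\A_W^N$ is equivalent to $\cS_W(T)$ for some $W$-deformation $T$.
\item Let $W\subset W'$, and let $G:\cS_W(T)\to\cS_{W'}(T')$ be a $\Lambda$-linear lift of the inclusion $\A_W^N\subset\A_{W'}^N$. Then the map $g:T\to T'$ induced on $\End(\one)$ is an isomorphism of $W$-deformations, and $G\cong\cS(g)$.
\item Every automorphism of $\cS(g)$ is $\ad(z)$ for some $z\in1+\mm T'$, and $\ad(z)$ is the identity if and only if $z$ is $W$-invariant.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\B$ be a deformation. By Proposition~\ref{lifts}(1) there is a $\Lambda$-linear monoidal functor $\A_W\otimes\Lambda\to\B$ which lifts the projection. It is the identity on objects, and it is full because $\mm$ is nilpotent. Its kernel is $I_J$ for some $W$-stable ideal $J$, and $T=R_\Lambda/J=\End_\B(\one)$ is flat. The induced functor $\cS_W(T)\to\B$ is the required equivalence.

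(2) Choose presentations $p,p'$, and let $P,P'$ be the corresponding functors from $\A_W\otimes\Lambda$ to $\cS_W(T)$ and $\cS_{W'}(T')$. Both $GP$ and $P'$ are lifts of the same full functor with kernel $I_{J_N}$. By Proposition~\ref{lifts}(2), $GP\cong P'\varphi_*$ with $\varphi\in\Gamma_W$. On $\End(\one)$ this gives $gp=p'\varphi$. Hence $g$ is equivariant, and it is bijective because it lifts the identity and $T'$ is flat. Thus $GP\cong\cS(g)P$. Since $P$ is full and is the identity on objects, $G\cong\cS(g)$.

(3) The first assertion follows from Proposition~\ref{lifts}(3) applied to $\cS(g)P$. Call $z\in T'$ central if $z\otimes\id_X=\id_X\otimes z$ for all $X\in\A_W$. An invariant element is the image of an invariant polynomial, so it is central. Conversely, let $z$ be central. Subtracting its average, we may assume that its average is zero. If $z\in\mm^iT'$, its class in $A^{\otimes n}\otimes\mm^i/\mm^{i+1}$ is central, and so it is invariant by the description of $D^0$ in Theorem~\ref{coh}. This class has average zero, so it vanishes. By induction on $i$ we get $z=0$.
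\end{proof}

\section{The 2-category of a Yang--Baxter map}

\subsection{}
We now put the categories of the previous section together.

\begin{defn}
A \emph{Yang--Baxter pair} over $\Lambda$ consists of a flat commutative $\Lambda$-algebra $\cO$ with $\cO/\mm=A$ and a $\Lambda$-algebra automorphism $r$ of $\cO\otimes\cO$ which reduces to the flip and satisfies
$$
r^2=1,\qquad r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}.
$$
An \emph{isomorphism} $(\cO,r)\to(\cO',r')$ is an algebra isomorphism $g:\cO\to\cO'$ which reduces to the identity and satisfies $(g\otimes g)r=r'(g\otimes g)$.
\end{defn}

For such a pair, the maps $r_{i,i+1}$ define an action of $S_n$ on $\cO^{\otimes n}$, which becomes an $S_n$-deformation of $A^{\otimes n}$. The identity $\cO^{\otimes a}\otimes\cO^{\otimes b}\to\cO^{\otimes(a+b)}$ is $S_a\times S_b$-equivariant. Put $\B_n=\cS_{S_n}(\cO^{\otimes n})$, and let
$$
\mu_{a,b}=\cS(\id):\B_a\otimes\B_b=\cS_{S_a\times S_b}(\cO^{\otimes(a+b)})\To\B_{a+b}.
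$$

\begin{prop}
These data form a Gray semigroup $\Pg(\cO,r)$, which is a deformation of $\Pg_N$. An isomorphism of Yang--Baxter pairs induces an isomorphism of the corresponding Gray semigroups.
\end{prop}

\begin{proof}
Choose presentations $p_n$ of the $\cO^{\otimes n}$, and elements $\varphi_{a,b}\in\Gamma_{S_a\times S_b}$ with $p_{a+b}\varphi_{a,b}=p_a\otimes p_b$. Then $\mu_{a,b}$ is the external tensor product followed by $(\varphi_{a,b})_*$. The functors $\mu(\mu\otimes1)$ and $\mu(1\otimes\mu)$ are the triple external product followed by the functors attached to
$$
\varphi_{a+b,c}(\varphi_{a,b}\otimes1)\qquad\text{and}\qquad\varphi_{a,b+c}(1\otimes\varphi_{b,c}).
$$
Composing $p_{a+b+c}$ with either of these gives $p_a\otimes p_b\otimes p_c$. So the two functors are equal by Lemma~\ref{strict}. Their monoidal constraints are the same composites of maps (G4), because every $\varphi_*$ is strict and fixes these maps. For an isomorphism $g$, the same argument shows that the functors $\cS(g^{\otimes n})$ commute strictly with $\mu$.
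\end{proof}

\subsection{}
It remains to allow a pentagonator. For $k\geq1$ put
$$
X^k(\cO,r)=\prod_{a_1,\dots,a_k\geq1}\bigl(\cO^{\otimes(a_1+\dots+a_k)}\bigr)^{S_{a_1}\times\dots\times S_{a_k}},
$$
with differential
\begin{multline*}
(\delta f)_{a_0,\dots,a_k}=1\otimes f_{a_1,\dots,a_k}+\sum_{i=1}^k(-1)^if_{a_0,\dots,a_{i-1}+a_i,\dots,a_k}\\
+(-1)^{k+1}f_{a_0,\dots,a_{k-1}}\otimes1 .
\end{multline*}
The same formula, written multiplicatively, makes the groups $1+\mm X^k(\cO,r)$ into a complex. Its cohomology is denoted by $H^\bullet(\cO,r)$. The logarithm identifies it with the cohomology of $\mm X^\bullet(\cO,r)$.

By Theorem~\ref{homcat}(3), a pentagonator for the trivial associator of $\Pg(\cO,r)$ is an element $\pi\in1+\mm X^4(\cO,r)$ which satisfies the $K_5$ relation. As the associator is trivial, this relation reads
$$
\pi_{a+b,c,d,e}\;\pi_{a,b,c+d,e}\;(\pi_{a,b,c,d}\otimes1)=\pi_{a,b,c,d+e}\;\pi_{a,b+c,d,e}\;(1\otimes\pi_{b,c,d,e}),
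$$
which is $\delta\pi=1$. Thus every 4-cocycle $\pi$ defines a deformation $\Pg(\cO,r,\pi)$ of $\Pg_N$.

\section{Classification of the deformations}

\subsection{}
We come to the main result.

\begin{thm}\label{main}
Let $1\leq N\leq\infty$, and let $\Lambda$ be a local Artin $\CC$-algebra with residue field $\CC$.
\begin{enumerate}
\item Every deformation of $\Pg_N$ over $\Lambda$ is equivalent to $\Pg(\cO,r,\pi)$ for some Yang--Baxter pair $(\cO,r)$ and some 4-cocycle $\pi$.
\item The deformations $\Pg(\cO,r,\pi)$ and $\Pg(\cO',r',\pi')$ are equivalent if and only if there is an isomorphism $(\cO,r)\to(\cO',r')$ which takes the class of $\pi$ to the class of $\pi'$ in $H^4(\cO',r')$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $(\B,\mu,\widehat a,\pi)$ be a deformation. We simplify its data one after another by transport of structure, as in \S\ref{defdef}.

By Theorem~\ref{homcat}(1) we may assume that $\B_n=\cS_{S_n}(T_n)$ for $S_n$-deformations $T_n$ of $A^{\otimes n}$. Then $\mu_{a,b}$ is a lift
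$$
\cS_{S_a\times S_b}(T_a\otimes T_b)\To\cS_{S_{a+b}}(T_{a+b}).
$$
By Theorem~\ref{homcat}(2) it induces an $S_a\times S_b$-equivariant isomorphism $m_{a,b}:T_a\otimes T_b\to T_{a+b}$, and we may assume that $\mu_{a,b}=\cS(m_{a,b})$.

Apply the naturality of $\widehat a$ to the endomorphisms of the unit object. Since $T_{a+b+c}$ is commutative, it gives
$$
m_{a+b,c}(m_{a,b}\otimes1)=m_{a,b+c}(1\otimes m_{b,c}).
$$
Put $\cO=T_1$. The iterates of $m$ identify $T_n$ with $\cO^{\otimes n}$ in such a way that all the $m_{a,b}$ become identities. Let $r$ be the action of the transposition on $T_2=\cO\otimes\cO$. The equivariance of the maps $m$ shows that $(i,i+1)\in S_n$ acts on $T_n$ as $r_{i,i+1}$. The relations of $S_2$ and $S_3$ now say that $(\cO,r)$ is a Yang--Baxter pair. The categories $\B_n$ and the functors $\mu_{a,b}$ are those of $\Pg(\cO,r)$.

These functors are strictly associative. So each component of $\widehat a$ is an automorphism of the functor $\cS(\id)$ attached to $S_a\times S_b\times S_c\subset S_{a+b+c}$. It is inner by Theorem~\ref{homcat}(3), and hence we may assume that $\widehat a$ is the identity. As we saw in Section 5, the pentagonator is then a 4-cocycle.

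(2) Let $(G,\psi,\omega)$ be an equivalence. By Theorem~\ref{homcat}(2) we may assume that $G_n=\cS(g_n)$, where $g_n:\cO^{\otimes n}\to\cO'^{\otimes n}$ is an equivariant isomorphism. The naturality of $\psi$ on the unit object gives $g_{a+b}=g_a\otimes g_b$. Thus $g_n=g^{\otimes n}$ with $g=g_1$, and the equivariance of $g_2$ says that $g$ is an isomorphism of Yang--Baxter pairs. We use it to identify the two pairs, so that $G$ is the identity.

Now $\psi_{a,b}$ is an automorphism of $\mu_{a,b}$. It is inner by Theorem~\ref{homcat}(3), so we may assume that it is the identity. The condition that $\omega$ be a modification then says that $\ad(\omega)$ is trivial on triple tensor products. By Theorem~\ref{homcat}(3) again, this means that $\omega\in1+\mm X^3(\cO,r)$. With $G$, $\psi$ and both associators trivial, the coherence relation for $\omega$ says that $\pi$ and $\pi'$ differ by $\delta\omega$. So they are cohomologous.

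Conversely, an isomorphism of pairs induces an isomorphism of Gray semigroups. If $\pi$ and $\pi'$ differ by $\delta\omega$, then $(\id,\id,\omega)$ is an equivalence.
\end{proof}

\begin{rem}\label{fixed}
The categories of 1-morphisms of $\Pg(\cO,r,\pi)$ are trivial deformations exactly when $\cO\cong A\otimes\Lambda$. The condition is necessary because $\cO=\End_{\B_1}(\one)$. If it holds, then the action of $S_n$ on $A^{\otimes n}\otimes\Lambda$ is conjugate to the permutation action, because $H^1(S_n,\Der(A^{\otimes n}))=0$. So the deformations in the original sense of \cite{El} are those in which only $r$ and $\pi$ vary. The deformations of Lee type are those in which only $\cO$ varies.
\end{rem}

\section{The moduli spaces}

\subsection{}
In this section $N$ is finite. We start with the first order.

\begin{lem}\label{pent}
For $k\geq2$, the $k$th cohomology of $X^\bullet(A,\mathrm{flip})$ is $\bigwedge^kA$. If $N\leq3$, then $H^4(\cO,r)$ is trivial for every Yang--Baxter pair.
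\end{lem}

\begin{proof}
The space $(A^{\otimes a})^{S_a}$ is dual to $\Sym^a(A^*)$. So $X^\bullet(A,\mathrm{flip})$ is the part of positive degree of the normalized bar complex of the polynomial algebra $\Sym(A^*)$, with coefficients in the character given by evaluation at $1\in A$. The cohomology of this bar complex is $\bigwedge^\bullet A$. For the second assertion, filter $\mm X^\bullet(\cO,r)$ by the powers of $\mm$. The graded pieces are sums of copies of $X^\bullet(A,\mathrm{flip})$, and $\bigwedge^4A=0$.
\end{proof}

\begin{cor}
The first order deformations of $\Pg_N$ are classified by
$$
\CC[x]/(x^{N-1})\ \oplus\ \bigl(A\otimes\Der(A)\bigr)\ \oplus\ \textstyle\bigwedge^4A,
$$
a vector space of dimension $N^2-1+\binom N4$.
\end{cor}

\begin{proof}
Let $\Lambda=\CC[\epsilon]/(\epsilon^2)$. Then $\cO\cong\Lambda[x]/(x^N-\epsilon f(x))$ for a unique polynomial $f$ of degree less than $N-1$. We have $r=\mathrm{flip}\circ(1+\epsilon\rho)$ for a derivation $\rho$ of $A\otimes A$. The equation $r^2=1$ says that $\rho$ is anti-invariant under the flip. Such derivations are parametrized by $A\otimes\Der(A)$, which has dimension $N(N-1)$. The Yang--Baxter equation holds automatically, since both sides have first order term $\rho_{12}+\rho_{13}+\rho_{23}$. The automorphisms of $\cO$ which reduce to the identity fix $r$ and $\pi$. Finally, $H^4(\cO,r)=\bigwedge^4A$ by Lemma~\ref{pent}.
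\end{proof}

\subsection{}
The 2-category $\Pg_N$ is graded in the usual way, with $\deg x_i=2$. A deformation is \emph{homogeneous} if its modules of 2-morphisms are graded, with $\Lambda$ in degree zero, and all its structure has degree zero. Equivalences between homogeneous deformations are required to have degree zero. For $q\in1+\mm$, let $r_q$ be the automorphism
$$
x_1\mapsto qx_2,\qquad x_2\mapsto q^{-1}x_1
$$
of $A^{\otimes2}\otimes\Lambda$. It is involutive and satisfies the Yang--Baxter equation.

\begin{thm}
Let $2\leq N<\infty$. Every homogeneous deformation of $\Pg_N$ is equivalent to $\Pg(A\otimes\Lambda,r_q)$ for a unique $q\in1+\mm$.
\end{thm}

\begin{proof}
The homogeneous cochains of degree zero form a direct summand of each complex $C^{\bullet,\bullet}(F)$. So the proofs of Sections 4 to 6 remain valid when all choices are taken homogeneous, and Theorem~\ref{main} holds for homogeneous deformations and homogeneous triples $(\cO,r,\pi)$.

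A graded flat deformation of $A$ is generated by an element $x$ of degree two and vanishes in degree $2N$. Hence $\cO=A\otimes\Lambda$. We have $r(x_1)=qx_2+bx_1$ with $q\in1+\mm$ and $b\in\mm$. The coefficient of $x_1x_2^{N-1}$ in $r(x_1)^N=0$ is $Nq^{N-1}b$, so $b=0$. Since $r^2=1$, it follows that $r=r_q$. The homogeneous automorphisms $x\mapsto\gamma x$ of $\cO$ fix $r_q$, so $q$ is unique. The degree zero part of $X^\bullet(\cO,r)$ is the bar complex of a polynomial algebra in one variable, whose fourth cohomology vanishes. So there are no homogeneous twists.
\end{proof}

This family has a simple description. Its categories of 1-morphisms are those of $\Pg_N$, and $\mu_{a,b}$ is the usual tensor product followed by the automorphism which multiplies $x_{a+1},\dots,x_{a+b}$ by $q^{a}$ or $q^{-a}$, according to the convention chosen. This formula makes sense for every $q\in\CC^\times$.

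\subsection{}
For the 2-category underlying Khovanov homology we can solve all the equations. It is convenient to view $r$ as a map of the scheme $S\times S$ to itself, where $S=\operatorname{Spec}\cO$, and to write $r(x,y)=(\lambda_x(y),\rho_y(x))$. Since $r$ reduces to the flip, all the maps $\lambda_x$ and $\rho_y$ are invertible. We use the following criterion \cite{ESS,Ru}, applied to the points of $S$ with values in $\Lambda$-algebras. An involutive map of this kind satisfies the Yang--Baxter equation if and only if
\begin{equation}\label{cycle}
\lambda_x\lambda_y=\lambda_u\lambda_v\qquad\text{whenever }(u,v)=r(x,y).
\end{equation}

\begin{thm}\label{two}
The deformations of $\Pg_2$ over $\Lambda$ are classified by the triples $(e,t,b)\in\mm^3$ with
$$
et=eb=tb=0,
$$
modulo the rescalings $(e,t,b)\sim(\gamma^2e,t,\gamma^{-1}b)$, $\gamma\in1+\mm$. The triple $(e,t,b)$ corresponds to $\cO=\Lambda[x]/(x^2-e)$ and $\lambda_x(y)=(1+t+bx)y$.
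\end{thm}

\begin{proof}
By Lemma~\ref{pent} there are no twists, so it is enough to classify the Yang--Baxter pairs. Every flat deformation of $A$ has the form $\cO=\Lambda[x]/(x^2-e)$ with $e\in\mm$.

Write $r(x,y)=(u,v)$ and $u=c(x)y+d(x)$, where $c\equiv1$ and $d\equiv0$ modulo $\mm$. The equation $u^2=e$ says that $2cd=0$ and $c^2e+d^2=e$. So $d=0$ and, since $c+1$ is a unit, $(c-1)e=0$. Put $c(x)=q+bx$ and $q=1+t$. The last condition is then $et=eb=0$. The equation $r^2=1$ forces $v=c(u)^{-1}x$. Conversely, if $et=eb=0$, these formulas define an involution of $S\times S$.

Condition \eqref{cycle} is $c(x)c(y)=c(u)c(v)$. We have $c(u)=q+qby+b^2xy$, and therefore
$$
c(u)c(v)=q\,c(u)+bx=q^2+bx+q^2by+qb^2xy .
$$
On the other hand $c(x)c(y)=q^2+qbx+qby+b^2xy$. The difference is
$$
c(x)c(y)-c(u)c(v)=tb\,(x-qy-bxy),
$$
which vanishes if and only if $tb=0$. Finally, an isomorphism between two algebras of the form $\Lambda[x]/(x^2-e)$ which reduces to the identity is a rescaling $x\mapsto\gamma x$. It acts on $(e,t,b)$ as stated.
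\end{proof}

\begin{cor}
There is a first order unitary deformation of $\Pg_2$, in the sense of \cite{El}, which does not extend to second order, even if the underlying 2-category is allowed to vary.
\end{cor}

\begin{proof}
Take $(e,t,b)=(0,\epsilon,\epsilon)$ over $\CC[\epsilon]/(\epsilon^2)$. By Remark~\ref{fixed} it is a deformation in the sense of \cite{El}, and it is unitary because $\mu$ preserves the unit strictly. Any lifts of $t$ and $b$ to $\CC[\epsilon]/(\epsilon^3)$ satisfy $tb=\epsilon^2\neq0$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} describes the whole formal neighbourhood of $\Pg_N$ in the moduli space of semigroupal 2-categories. It does not produce new invariants of links or of 4-manifolds, which were the original reason for seeking 2-quantum groups. The following points seem to us the natural next steps.

\begin{description}
\item[1] The 2-categories $\Pg_N$ categorify polynomial representations, and their objects have no duals. A deformation of the full 2-category of $\gl_N$ foams restricts to a deformation of $\Pg_N$, to which our theorem applies. We have not determined which triples $(\cO,r,\pi)$ extend, or whether the extension is unique. Nor have we studied which of the deformations are compatible with a braiding.

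\item[2] For $N=\infty$ the scheme $S$ is the affine line. The second order term of the Yang--Baxter equation is then the classical Yang--Baxter equation for the vector field $\rho$ on $S\times S$. Etingof and Soloviev \cite{ES} proved that every unitary solution of this classical equation can be quantized, so $\Pg_\infty$ has a large supply of formal deformations. For finite $N\geq3$ we do not know the irreducible components of the space of Yang--Baxter pairs.

\item[3] We have considered deformations over ordinary rings. Over dg rings the higher groups of Theorem~\ref{coh} come into play, and the deformed 2-category need no longer be a quotient of Soergel bimodules. One may hope to find in this larger moduli space the Floer theories that are related to Khovanov homology by spectral sequences.
\end{description}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

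\bibitem{BPW} A. Beliakova, K. Putyra and S. Wehrli, \emph{Quantum link homology via trace functor I}, Invent. Math. \textbf{215} (2019), 383--492.

\bibitem{BZN} D. Ben-Zvi and D. Nadler, \emph{The character theory of a complex group}, arXiv:0904.1247.

\bibitem{BV} A. Brugui\`eres and A. Virelizier, \emph{Quantum double of Hopf monads and categorical centers}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1225--1279.

\bibitem{CF} L. Crane and I. Frenkel, \emph{Four-dimensional topological quantum field theory, Hopf categories, and the canonical bases}, J. Math. Phys. \textbf{35} (1994), 5136--5154.

\bibitem{CY} L. Crane and D. Yetter, \emph{Deformations of (bi)tensor categories}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{39} (1998), 163--180.

\bibitem{DH} T. D\'ecoppet, P. Huston, T. Johnson-Freyd, D. Nikshych, D. Penneys, J. Plavnik, D. Reutter and M. Yu, \emph{The classification of fusion 2-categories}, arXiv:2411.05907.

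\bibitem{Dr1} V. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem{Dr2} V. Drinfeld, \emph{On some unsolved problems in quantum group theory}, Lecture Notes in Math. 1510, Springer, 1992, 1--8.

\bibitem{El} J. Elgueta, \emph{Cohomology and deformation theory of monoidal 2-categories I}, Adv. Math. \textbf{182} (2004), 204--277; arXiv:math/0204099.

\bibitem{EK} B. Elias and M. Khovanov, \emph{Diagrammatics for Soergel categories}, Int. J. Math. Math. Sci. (2010), Art. ID 978635.

\bibitem{ESS} P. Etingof, T. Schedler and A. Soloviev, \emph{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. \textbf{100} (1999), 169--209.

\bibitem{ES} P. Etingof and A. Soloviev, \emph{Quantization of geometric classical $r$-matrices}, Math. Res. Lett. \textbf{6} (1999), 223--228.

\bibitem{GHS} A. Gainutdinov, J. Haferkamp and C. Schweigert, \emph{Davydov--Yetter cohomology, comonads and Ocneanu rigidity}, arXiv:1910.06094.

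\bibitem{Go} B. Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.

\bibitem{GHW} E. Gorsky, M. Hogancamp and P. Wedrich, \emph{Derived traces of Soergel categories}, Int. Math. Res. Not. (2022), no. 15, 11304--11400.

\bibitem{HL} Q. Ho and P. Li, \emph{Graded character sheaves, HOMFLY-PT homology, and Hilbert schemes of points on $\mathbb{C}^2$}, arXiv:2305.01306.

\bibitem{KR1} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008), 1--91.

\bibitem{KR2} M. Khovanov and L. Rozansky, \emph{Positive half of the Witt algebra acts on triply graded link homology}, Quantum Topol. \textbf{7} (2016), 737--795.

\bibitem{Kr} D. Krasner, \emph{Equivariant $sl(n)$-link homology}, Algebr. Geom. Topol. \textbf{10} (2010), 1--32.

\bibitem{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

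\bibitem{Li} N. Libedinsky, \emph{Sur la cat\'egorie des bimodules de Soergel}, J. Algebra \textbf{320} (2008), 2675--2694.

\bibitem{LM} Y. L. Liu, A. Mazel-Gee, D. Reutter, C. Stroppel and P. Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules}, arXiv:2401.02956.

\bibitem{MV} M. Mackaay and P. Vaz, \emph{The diagrammatic Soergel category and $sl(N)$-foams, for $N\geq4$}, Int. J. Math. Math. Sci. (2010), Art. ID 468968.

\bibitem{PS} P. Panero and B. Shoikhet, \emph{The category $\Theta_2$, derived modifications, and deformation theory of monoidal categories}, arXiv:2210.01664.

\bibitem{QRSW} Y. Qi, L.-H. Robert, J. Sussan and E. Wagner, \emph{Symmetries of $\mathfrak{gl}_N$-foams}, arXiv:2212.10106.

\bibitem{Ra} J. Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. \textbf{19} (2015), 3031--3104.

\bibitem{RW} D. Rose and P. Wedrich, \emph{Deformations of colored $\mathfrak{sl}_N$ link homologies via foams}, Geom. Topol. \textbf{20} (2016), 3431--3517.

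\bibitem{Ru} W. Rump, \emph{A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation}, Adv. Math. \textbf{193} (2005), 40--55.

\end{thebibliography}

\end{document}
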